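\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\AMV}{\operatorname{AMV}}
\newcommand{\dist}{\operatorname{dist}}

\title[H\"older continuity of amv-harmonic functions]{A short proof of the H\"older continuity of asymptotically mean value harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamowicz, Kijowski and Soultanis proved that strongly amv-harmonic functions on a complete doubling metric measure space are locally H\"older continuous with every exponent less than one. We derive this theorem from one identity for tent functions and one recursion for a function of a real variable. The proof needs no Sobolev spaces, maximal functions or embedding theorems, and it gives the stronger modulus of continuity $t|\log t|^{2Q+2}$, where $Q$ is the doubling exponent. The same two steps prove their fractional Haj\l asz--Sobolev regularity theorem for functions of finite amv-norm, for all $1\le p\le\infty$.
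\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
On a metric measure space $(X,d,\mu)$, the failure of a function $u$ to equal its averages over balls is measured by the \emph{$r$-laplacian}
\[
\Delta_ru(x)=\frac1{r^2}\fint_{B_r(x)}\bigl(u-u(x)\bigr)\ud\mu .
\]
Functions for which $\Delta_ru$ vanishes identically were studied by Adamowicz, Gaczkowski and G\'orka \cite{agg}. They obtained H\"older and Lipschitz estimates under assumptions such as annular decay of the measure; see Arroyo and Llorente \cite{arlo} for related nonlinear mean value properties. The limit of $\Delta_r$ as $r\to0$ was investigated by Minne and Tewodrose \cite{mite}. In Euclidean space, the rate at which ball averages converge to a function is known to characterize its smoothness, see for instance \cite{dgyy}.

Adamowicz, Kijowski and Soultanis \cite{aks} showed that the doubling condition alone forces \emph{asymptotically mean value harmonic} (amv-harmonic) functions to be H\"older continuous. The purpose of this note is to give a short, self-contained proof of their theorem.

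\subsection{Regularity of amv-harmonic functions}
The following notion is taken from \cite{aks}.

\begin{definition}
Let $\Omega\subset X$ be open. We call $u\in L^1_{loc}(\Omega)$ \emph{strongly amv-harmonic} if $\|\Delta_ru\|_{L^\infty(K)}\to0$ as $r\to0$, for each compact $K\subset\Omega$.
\end{definition}

The first assertion below is \cite[Theorem 1.1]{aks}. The sharper estimate \eqref{eq:loglip} is what our proof produces. As usual, continuity refers to a suitable representative of $u$.

\begin{theorem}\label{thm:holder}
Let $X$ be a complete doubling metric measure space with doubling exponent $Q$, and let $u$ be strongly amv-harmonic on an open set $\Omega\subset X$. Then $u$ is locally $\alpha$-H\"older continuous for all $\alpha\in(0,1)$. More precisely, each point of $\Omega$ has a neighbourhood $U$ such that, for some constant $L$,
\begin{equation}\label{eq:loglip}
|u(x)-u(y)|\le L\,d(x,y)\,|\log d(x,y)|^{2Q+2},\qquad x,y\in U,\ x\ne y.
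\end{equation}
\end{theorem}

In \cite{aks} the H\"older continuity is deduced from a more general result. For $1\le p\le\infty$, let $\AMV^p_{loc}(\Omega)$ consist of those $u\in L^p_{loc}(\Omega)$ for which
\[
\limsup_{r\to0}\|\Delta_ru\|_{L^p(K)}<\infty\quad\text{for each compact }K\subset\Omega .
\]
The general result \cite[Theorem 1.2]{aks} places this class inside the local fractional Haj\l asz--Sobolev spaces, whose definition is recalled in Section \ref{sec:haj}. We do not need it for Theorem \ref{thm:holder}, but it follows by the same method.

\begin{theorem}\label{thm:haj}
Let $X$ be a proper locally doubling metric measure space, let $\Omega\subset X$ be open and let $1\le p\le\infty$. Then $\AMV^p_{loc}(\Omega)\subset M^{\alpha,p}_{loc}(\Omega)$ for all $\alpha\in(0,1)$.
\end{theorem}

\subsection{The method and earlier work}
The only previous proof of these theorems that we know is the one in \cite{aks}. It has four steps. An inequality for integrals over annuli comes first \cite[Lemma 3.1]{aks}. Combined with an estimate from \cite{agg} involving symmetric differences of balls, it shows that the mean of the ball averages over radii in $[r/2,r]$ is Lipschitz \cite[Proposition 3.2]{aks}. Next, maximal function estimates drive a bootstrap through a sequence of spaces $M^{\alpha_n,p}_{loc}$ with $\alpha_n\to1$ \cite[Proposition 4.2]{aks}. Finally, a fractional Morrey embedding gives H\"older continuity.

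We make two changes. First, we integrate the mean value relation over the radius \emph{without dividing by the measure of the ball}. The resulting kernel is a tent function, which is $1$-Lipschitz in its centre by the triangle inequality. This replaces the first two steps by a single identity (Lemma \ref{lem:two}). Second, we keep a point $x$ fixed and measure all oscillation from the value $u(x)$. If $\varphi(r)$ is the oscillation on $B_r(x)$ divided by $r$, the identity gives
\[
\varphi(r^2)\le C\bigl(\varphi(r)+a\bigr)
\]
with constants $C$ and $a$. Squaring the radius thus costs a constant factor, so $\varphi$ grows at most like a power of $|\log r|$. This treats all H\"older exponents at once and replaces the last two steps. Since no maximal inequality is used, the case $p=1$ of Theorem \ref{thm:haj} needs no separate argument.

Two ideas are taken from \cite{aks}: integrating over the radius, and comparing points at distance $r^2$ by means of balls of radius $r$. Comparing the values at two points through much larger overlapping balls goes back at least to Nelson's proof of Liouville's theorem \cite{nelson}. Tent functions are a standard way to regularize on doubling spaces, see Semmes \cite[Section 14]{semmes}, and Lemma \ref{lem:square} is a variant of the familiar iteration lemmas of elliptic theory, cf.\ \cite[Chapter III]{giaquinta}. No result from these works is used in the proofs.

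\section{Preliminaries}

\subsection{Notation and conventions}
As in \cite{aks}, the metric space $X$ is separable, and $\mu$ is a Radon measure that gives every ball positive finite measure. The ball $B_r(x)$ is open, and $\overline N_r(K)=\{x:\dist(x,K)\le r\}$. We always work with a real-valued Borel representative of $u$. The set $\{(t,x,y):d(x,y)<t\}$ is open and $X$ is separable, so by Fubini's theorem $\Delta_tu(x)$ is jointly measurable in $(t,x)$, and the other averages below are measurable as well.

\subsection{Doubling measures and averaging operators}
We call $X$ \emph{locally doubling} if for each compact $K\subset X$ there are $D\ge1$ and $r_K>0$ with
\begin{equation}\label{eq:doubling}
\mu(B_{2r}(x))\le D\,\mu(B_r(x)),\qquad x\in K,\ 0<r\le r_K .
\end{equation}
If one constant $D$ works for all $x\in X$ and $r>0$, then $X$ is \emph{doubling}, with \emph{doubling exponent} $Q=\log_2D$. Balls in a doubling space are totally bounded, so a complete doubling space is \emph{proper}: its closed balls are compact. Throughout, $\gamma\ge2$ is defined by
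\[
2^\gamma=4D^2,
\]
so that $\gamma=2Q+2$ in the doubling case.

Write $A_rf(x)=\fint_{B_r(x)}f\ud\mu$. The following standard bound (cf.\ \cite{aldaz}) is needed only for Theorem \ref{thm:haj}. If \eqref{eq:doubling} holds, $r\le r_K$ and $f\ge0$, then
\begin{equation}\label{eq:average}
\|A_rf\|_{L^p(K)}\le D\,\|f\|_{L^p(\overline N_r(K))},\qquad 1\le p\le\infty .
\end{equation}
This is clear for $p=\infty$. For $p<\infty$, note that $\mu(B_r(z))\le\mu(B_{2r}(x))\le D\mu(B_r(x))$ when $x\in K$ and $z\in B_r(x)$. Hence Jensen's inequality and Fubini's theorem give
\[
\int_K(A_rf)^p\ud\mu\le D\int_K\int_{B_r(x)}\frac{f(z)^p}{\mu(B_r(z))}\ud\mu(z)\ud\mu(x)\le D\int_{\overline N_r(K)}f^p\ud\mu .
\]

\section{Tent functions and a two-point estimate}\label{sec:tent}

For a given function $u$, we denote the error in the mean value property up to scale $r$, and the mean oscillation about the value at the centre, by
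\[
E_r(x)=r\int_0^r|\Delta_tu(x)|\ud t,\qquad
\omega_r(x)=\fint_{B_r(x)}|u-u(x)|\ud\mu .
\]

\begin{lemma}\label{lem:two}
Suppose that $u$ is integrable on $B_{2r}(x)$ and that $\mu(B_r(x))\le D^2\mu(B_{r/4}(x))$. Then, for all $y\in B_{r/4}(x)$,
\begin{equation}\label{eq:two}
|u(x)-u(y)|\le 2^\gamma\Bigl(E_r(x)+E_r(y)+\frac{d(x,y)}{r}\,\omega_r(x)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $B=B_r(x)$. For $z\in\{x,y\}$ consider the tent function
\[
k_z=\Bigl(\frac{3r}4-d(z,\cdot)\Bigr)_+=\int_0^{3r/4}\mathbf 1_{B_t(z)}\ud t ,
\]
which vanishes outside $B$. Expanding the right-hand side verifies the identity
\begin{equation}\label{eq:identity}
\begin{split}
\bigl(u(x)-u(y)\bigr)\int k_y\ud\mu
={}&\int k_y\,\bigl(u-u(y)\bigr)\ud\mu-\int k_x\,\bigl(u-u(x)\bigr)\ud\mu\\
&+\int(k_x-k_y)\bigl(u-u(x)\bigr)\ud\mu .
\end{split}
\end{equation}
By Fubini's theorem, the first two integrals on the right satisfy
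\[
\biggl|\int k_z\,\bigl(u-u(z)\bigr)\ud\mu\biggr|
=\biggl|\int_0^{3r/4}\mu(B_t(z))\,t^2\Delta_tu(z)\ud t\biggr|\le r\mu(B)E_r(z).
\]
Since $|k_x-k_y|\le d(x,y)\mathbf 1_B$, the third is at most $d(x,y)\mu(B)\omega_r(x)$ in absolute value. Finally, $k_y\ge r/4$ on $B_{r/4}(x)$, so $\int k_y\ud\mu\ge r\mu(B)/(4D^2)$. Dividing \eqref{eq:identity} by this integral gives \eqref{eq:two}.
\end{proof}

\section{H\"older continuity}\label{sec:holder}

We shall apply \eqref{eq:two} to points $y\in B_{r^2}(x)$. This leads to the following recursion.

\begin{lemma}\label{lem:square}
Let $0<R\le1/4$ and $a,b\ge0$. Suppose that $\varphi:(0,R]\to[0,\infty)$ satisfies
\[
\varphi(r)\le b/r\quad\text{and}\quad\varphi(r^2)\le2^\gamma\bigl(\varphi(r)+a\bigr),\qquad 0<r\le R.
\]
Then $\varphi(r)\le(2a+bR^{-2})\,|\log r|^\gamma$ for $0<r\le R$.
\end{lemma}

\begin{proof}
Since $2^\gamma\ge2$, we have $\varphi(r^2)+2a\le2^\gamma(\varphi(r)+2a)$. In other words, the function
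\[
\psi(r)=\frac{\varphi(r)+2a}{|\log r|^\gamma}
\]
satisfies $\psi(r^2)\le\psi(r)$. On $(R^2,R]$ we have $|\log r|>1$, and hence $\psi\le2a+bR^{-2}$. Every point of $(0,R]$ is reached from this interval by repeated squaring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Fix $x_0\in\Omega$. Since $X$ is proper, we can choose $0<R\le1/4$ and $M<\infty$ so that $B_{6R}(x_0)$ has compact closure in $\Omega$ and
\begin{equation}\label{eq:M}
\|\Delta_tu\|_{L^\infty(B_{2R}(x_0))}\le M,\qquad0<t\le4R.
\end{equation}
For $z\in B_{2R}(x_0)$ we have $B_{2R}(x_0)\subset B_{4R}(z)\subset B_{6R}(x_0)$, so $A_{4R}u$ is bounded on $B_{2R}(x_0)$. Thus $u=A_{4R}u-(4R)^2\Delta_{4R}u$ is essentially bounded there, say by $S$. By \eqref{eq:M} and Fubini's theorem, there is a set $G$ of full measure in $B_{2R}(x_0)$ such that
\[
|u(z)|\le S\quad\text{and}\quad E_r(z)\le Mr^2\qquad\text{for all }z\in G,\ 0<r\le R.
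\]

Fix $x\in G\cap B_R(x_0)$ and set
\[
\varphi(r)=\frac1r\sup_{y\in G\cap B_r(x)}|u(x)-u(y)|,\qquad0<r\le R.
\]
Then $\varphi(r)\le2S/r$ and $\omega_r(x)\le r\varphi(r)$. As $r^2\le r/4$, Lemma \ref{lem:two} applies to every $y\in G\cap B_{r^2}(x)$ and gives $|u(x)-u(y)|\le2^\gamma\bigl(2Mr^2+r^2\varphi(r)\bigr)$. That is,
\[
\varphi(r^2)\le2^\gamma\bigl(\varphi(r)+2M\bigr).
\]
By Lemma \ref{lem:square}, $\varphi(r)\le L|\log r|^\gamma$ with $L=4M+2SR^{-2}$, a constant independent of $x$. Letting $r$ decrease to $d(x,y)$, we obtain \eqref{eq:loglip} for distinct $x,y\in G\cap U$, where $U=B_{R/2}(x_0)$.

Balls have positive measure, so $G\cap U$ is dense in $U$. Hence $u|_{G\cap U}$ extends to a continuous function on $U$ that satisfies \eqref{eq:loglip}. These extensions agree on overlaps, and countably many such balls $U$ cover $\Omega$, so they define a representative of $u$. It is locally $\alpha$-H\"older continuous for each $\alpha\in(0,1)$, because $t^{1-\alpha}|\log t|^\gamma$ is bounded on $(0,1)$.
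\end{proof}

\begin{remark}
The hypothesis on $\Delta_tu$ entered only through \eqref{eq:M}, so \eqref{eq:loglip} holds for all $u\in\AMV^\infty_{loc}(\Omega)$. We do not know whether the logarithm can be removed.
\end{remark}

\section{Fractional Haj\l asz--Sobolev regularity}\label{sec:haj}

We use the local spaces of \cite[Definition 4.1]{aks}.

\begin{definition}\label{def:haj}
A Borel function $u\in L^p_{loc}(\Omega)$ belongs to $M^{\alpha,p}_{loc}(\Omega)$ if there is a null set $N$ with the following property. For each compact $K\subset\Omega$ there are $\delta>0$ and a nonnegative $g\in L^p_{loc}(\Omega)$ such that
\begin{equation}\label{eq:haj}
|u(x)-u(y)|\le d(x,y)^\alpha\bigl(g(x)+g(y)\bigr),\qquad x,y\in K\setminus N,\ d(x,y)<\delta .
\end{equation}
\end{definition}

The argument of Section \ref{sec:holder} carries over once the supremum in the definition of $\varphi$ is replaced by an average and an $L^p$-norm.

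\begin{proof}[Proof of Theorem \ref{thm:haj}]
Let $u\in\AMV^p_{loc}(\Omega)$, let $K\subset\Omega$ be compact, and take $D$ and $r_K$ from \eqref{eq:doubling}. Choose $0<R\le\min\{1/4,r_K\}$ so small that the compact set $\overline N_{2R}(K)$ lies in $\Omega$ and, with $K'=\overline N_R(K)$,
\[
M:=\sup_{0<t\le R}\|\Delta_tu\|_{L^p(K')}<\infty .
\]
Minkowski's integral inequality gives $\|E_r\|_{L^p(K')}\le Mr^2$ for $r\le R$.

Set $\varphi(r)=r^{-1}\|\omega_r\|_{L^p(K)}$ for $0<r\le R$. Since $\omega_r\le A_r|u|+|u|$, we get from \eqref{eq:average} that $\varphi(r)\le2D\|u\|_{L^p(K')}/r$. Averaging \eqref{eq:two} over $y\in B_{r^2}(x)$ yields
\[
\omega_{r^2}\le2^\gamma\bigl(E_r+A_{r^2}E_r+r\,\omega_r\bigr)\quad\text{on }K.
\]
Taking norms and using \eqref{eq:average} again, we find that $\varphi(r^2)\le2^\gamma(\varphi(r)+2DM)$. Lemma \ref{lem:square} now shows that
\[
\|\omega_r\|_{L^p(K)}\le L\,r|\log r|^\gamma,\qquad L=4DM+2DR^{-2}\|u\|_{L^p(K')}.
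\]

Let $r_j=2^{-j}R$, and define $g=0$ outside $K$ and
\[
g=2^{\gamma+3}\sum_{j=0}^\infty r_j^{-\alpha}\bigl(E_{r_j}+\omega_{r_j}\bigr)\quad\text{on }K.
\]
Since $\alpha<1$,
\[
\|g\|_{L^p(K)}\le2^{\gamma+3}\sum_{j=0}^\infty r_j^{1-\alpha}\bigl(Mr_j+L|\log r_j|^\gamma\bigr)<\infty .
\]
Given $x,y\in K$ with $0<d(x,y)<R/4$, pick $j\ge0$ with $r_j/8\le d(x,y)<r_j/4$. By Lemma \ref{lem:two},
\[
|u(x)-u(y)|\le2^\gamma\bigl(E_{r_j}(x)+E_{r_j}(y)+\omega_{r_j}(x)\bigr)
\le\frac{r_j^\alpha}{8}\bigl(g(x)+g(y)\bigr)\le d(x,y)^\alpha\bigl(g(x)+g(y)\bigr).
\]
This is \eqref{eq:haj} with $\delta=R/4$. To obtain a single null set $N$, apply the construction to a sequence of compact subsets of $\Omega$ such that every compact subset of $\Omega$ lies in one of them, and let $N$ be the union of the corresponding sets $\{g=\infty\}$.
\end{proof}

\end{document}
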